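# The optimal complexity of nonconvex finite-sum optimization for every smoothness profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding an $\varepsilon$-stationary point of $f=\frac1n\sum_i f_i$, where $f_i$ is $L_i$-smooth and possibly nonconvex, and the initial gap is at most $\Delta$. For every profile $(L_1,\dots,L_n)$, we show that the randomized oracle complexity is
$$\Theta\Big(n+\frac1n\Big(\sum_i L_i^{2/3}\Big)^{3/2}\frac{\Delta}{\varepsilon^2}\Big),$$
with universal constants and no logarithmic factors. The upper bound is never worse in order than that of PAGE with importance sampling, and it is better by a factor of up to $\sqrt n$. It comes from a simple method that we analyze under arbitrary sampling. The lower bound holds for all randomized algorithms. We also determine the complexity when components have different query costs and a separate smoothness constant for $f$ is given.

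## 1. Problem and previous results

A function is $L$-smooth if its gradient is $L$-Lipschitz. Fix $L_1,\dots,L_n>0$, put $\bar L=\frac1n\sum_iL_i$, and fix $0<L\le\bar L$ and $\Delta>0$. An *instance* is a tuple of functions $f_i:\mathbb R^d\to\mathbb R$, in any finite dimension $d$, such that
$$f_i\text{ is }L_i\text{-smooth},\qquad f=\tfrac1n\textstyle\sum_if_i\text{ is }L\text{-smooth},\qquad f(0)-\inf f\le\Delta .$$
When $L=\bar L$, the second condition follows from the first. This is the setting of Horváth and Richtárik [1].

A query $(i,x)$ returns $f_i(x)$ and $\nabla f_i(x)$, and costs $c_i>0$. The standard model has $c_i=1$. An algorithm knows the parameters. It chooses its queries, stopping time and output $\hat x$ as arbitrary measurable functions of a random seed and the previous replies. It *solves the problem* if $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon^2$ on every instance. Let $\mathrm{Comp}$ be the infimum, over such algorithms, of the worst-case expected total cost.

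For unit costs, the known upper bounds have the form $O(n+A\Delta/\varepsilon^2)$:

| Method | Coefficient $A$ |
|---|---|
| Gradient descent | $nL$ |
| SVRG and SAGA with importance sampling [1] | $n^{2/3}\bar L$ |
| SPIDER [2], PAGE [3] | $\sqrt n\,(\frac1n\sum_iL_i^2)^{1/2}$ |
| PAGE with importance sampling (Tyurin, Sun, Burlachenko and Richtárik [4]) | $\sqrt n\,\bar L$ |
| **This paper** | $\sqrt n\,(\frac1n\sum_iL_i^{2/3})^{3/2}$ |

The paper [4] also treats other samplings, which we compare with below. It has sharper bounds under additional similarity assumptions, which we do not make.

The rate of SPIDER and PAGE is optimal under mean-squared smoothness [2, 3, 5]. Under smoothness of the individual components, a gap of $\sqrt n$ remained until Peng, Tang and Jia [6] proved the lower bound $\Omega(n+\sqrt n\,L_1\Delta/\varepsilon^2)$ for equal constants $L_1=\dots=L_n$. To our knowledge, the complexity for unequal constants was not known.

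## 2. Results

Write $g_i=f_i/n$ and $\ell_i=L_i/n$. Then $f=\sum_ig_i$, each $g_i$ is $\ell_i$-smooth, and $\sum_i\ell_i=\bar L$. Define
$$\Lambda=\min_{H\subseteq[n]}\Big\{L\sum_{i\in H}c_i+\Big(\sum_{i\notin H}(c_i\ell_i)^{2/3}\Big)^{3/2}\Big\},\qquad \Lambda_0=\Big(\sum_{i=1}^n(c_i\ell_i)^{2/3}\Big)^{3/2}.$$

**Theorem 1 (minimax complexity).** There is a universal constant $C_0$ such that, for all $n\ge1$, all parameters as above, and $0<\varepsilon^2\le L\Delta/8$,
$$\frac1{C_0}\Big(\sum_ic_i+\frac{\Lambda\Delta}{\varepsilon^2}\Big)\ \le\ \mathrm{Comp}\ \le\ \sum_ic_i+19\,\frac{\Lambda\Delta}{\varepsilon^2}.$$
The lower bound also holds for algorithms that only guarantee $\mathbb P(\|\nabla f(\hat x)\|\le2\varepsilon)\ge3/4$.

If $L^2\ge\sum_i\ell_i^2$, and in particular if $L=\bar L$, then $\Lambda_0/\sqrt2\le\Lambda\le\Lambda_0$.

Taking $c_i=1$ and $L=\bar L$ gives the formula in the abstract. Taking $c_i=1$ and equal $L_i$ gives $\Lambda\asymp\min\{nL,\sqrt nL_1\}$, which includes the nonconvex rate of [6]. As in [6], the dimension of the hard instances depends on the parameters.

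### The method

Following [1], a *sampling* is a random set $S\subseteq[n]$ with $p_i=\mathbb P(i\in S)>0$ for all $i$. Let $P_{ij}=\mathbb P(\{i,j\}\subseteq S)$, and let $v_1,\dots,v_n$ satisfy
$$P-pp^\top\preceq\operatorname{Diag}(p_1v_1,\dots,p_nv_n).\tag{1}$$
Comparing diagonals gives $v_i\ge1-p_i$. If indices are included independently, one can take $v_i=1-p_i$. If $|S|=1$, one can take $v_i=1$.

**Algorithm.** Set $x^0=0$ and $h_i^0=\nabla g_i(0)$. For $k=0,\dots,K-1$:

1. Set $x^{k+1}=x^k-\eta h^k$, where $h^k=\sum_ih_i^k$.
2. Draw a fresh copy $S_k$ of $S$. For $i\notin S_k$, keep $h_i^{k+1}=h_i^k$. For $i\in S_k$, set
$$h_i^{k+1}=\nabla g_i(x^k)+\frac{\nabla g_i(x^{k+1})-\nabla g_i(x^k)}{p_i}.$$

Output $\hat x$ chosen uniformly from $x^0,\dots,x^{K-1}$.

The method stores a table as in SAG [7] and uses gradient differences as in SARAH [8]. Gradient extrapolation appears in the convex method of Lan and Zhou [9], and ZeroSARAH [10] combines a table with differences in another way. The feature we exploit is that the error of component $i$ is reset at its own rate $p_i$. In PAGE, all errors are reset together, at cost $n$.

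**Theorem 2 (arbitrary sampling).** Let $V=\sum_iv_i\ell_i^2/p_i^2$ and $\eta=1/(L+\sqrt{6V})$. Then
$$\mathbb E\|\nabla f(\hat x)\|^2\le\frac{2\Delta\,(L+\sqrt{6V})}{K}.$$
The expected number of queries to component $i$ is at most $1+2Kp_i$.

For example, take unit costs and sample one index with $p_i\propto L_i^{2/3}$, in place of the usual $p_i\propto L_i$. Then $\sqrt V=\Lambda_0\ge\bar L$, so $\lceil7\Lambda_0\Delta/\varepsilon^2\rceil$ iterations suffice.

The two theorems also determine, up to constants, which per-component budgets are achievable.

**Corollary 3.** Let $L=\bar L$ and $\varepsilon^2\le\bar L\Delta/8$. Given $N_1,\dots,N_n\ge1$, put $E=\big(\sum_i\ell_i^2/N_i^2\big)^{1/2}$.

- If $E\le\varepsilon^2/\Delta$, the problem can be solved with at most $17N_i$ expected queries to $f_i$, for all $i$ simultaneously.
- If the problem can be solved with at most $N_i$ expected queries to $f_i$, for all $i$ and all instances, then $E\le\sqrt2\,C_0\,\varepsilon^2/\Delta$.

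### Size of the improvement

For unit costs, $\bar L\le\Lambda_0\le\sqrt n\,\bar L$. For $L_i=i^{-a}$ with fixed $a\geq 0$, the order of $\Lambda_0/\bar L$ is as follows.

| $a<1$ | $a=1$ | $1<a<3/2$ | $a=3/2$ | $a>3/2$ |
|---|---|---|---|---|
| $\sqrt n$ | $\sqrt n/\log n$ | $n^{3/2-a}$ | $\log^{3/2}n$ | $1$ |

The corresponding ratio is $n^{2/3}$ in [1] and $\sqrt n$ for importance sampling in [4].

The gain remains polynomial if one optimizes the independent sampling of [4]. With mean batch size $b$ and only the $L_i$ known, that analysis gives the coefficient $b\bar L+(nb\sum_i(1-p_i)\ell_i^2/p_i)^{1/2}$. At most $2b$ indices have $p_i>1/2$. So for $a=3/2$, Cauchy–Schwarz bounds this coefficient below by $b\bar L+\sqrt{n/2}\sum_{i>2b}\ell_i=\Omega(n^{1/3}\bar L)$.

On the lower-bound side, applying [6] to the $k$ components with the largest constants gives the coefficient $\max_kk^{3/2}L_{(k)}/n$, where $L_{(k)}$ is the $k$-th largest constant. For $a=3/2$ this falls short of $\Lambda_0$ by a factor of order $\log^{3/2}n$. We use a different construction, in which components of all scales contribute at once. It also accounts for $L$ and the costs.

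## 3. The optimal sampling rates

The same numbers will define the optimal sampling and the hard instance. Let $\lambda>0$ be the solution of
$$\sum_iw_i=1,\qquad w_i=\min\Big\{\frac{c_iL}{\lambda},\Big(\frac{c_i\ell_i}{\lambda}\Big)^{2/3}\Big\}.$$
It exists and is unique, because the sum decreases continuously and strictly from $\infty$ to $0$. Set
$$p_i=\frac{\lambda w_i}{c_iL}=\min\Big\{1,\ \frac1L\Big(\frac{\lambda\ell_i^2}{c_i}\Big)^{1/3}\Big\}.\tag{2}$$

**Lemma 4.**

(a) $\sum_ic_ip_i=\lambda/L$.

(b) $L^2w_ip_i^2\le\ell_i^2$, with equality if $p_i<1$.

(c) $\Lambda\le\lambda\le\frac{27}{23}\Lambda$.

(d) If $L^2\ge\sum_i\ell_i^2$, then $\Lambda_0/\sqrt2\le\Lambda\le\Lambda_0$.

*Proof.* Part (a) follows from $\sum_iw_i=1$. Part (b) follows from $L^2w_ip_i^2=\lambda^2w_i^3/c_i^2$ and the definition of $w_i$.

For (c), fix $H$ and put
$$\alpha=\frac L\lambda\sum_{i\in H}c_i,\qquad \beta=\frac1\lambda\Big(\sum_{i\notin H}(c_i\ell_i)^{2/3}\Big)^{3/2}.$$
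Then $1=\sum_iw_i\le\alpha+\beta^{2/3}\le\alpha+\beta+\frac4{27}$. Minimizing over $H$ gives $\Lambda\ge\frac{23}{27}\lambda$. For $H=\{i:p_i=1\}$ we have $\alpha+\beta^{2/3}=1$. Hence $\beta\le1$ and $\alpha+\beta\le1$, which gives $\Lambda\le\lambda$.

For (d), the choice $H=\emptyset$ gives $\Lambda\le\Lambda_0$. For any $H$, Hölder's inequality gives
$$\Big(\sum_{i\in H}(c_i\ell_i)^{2/3}\Big)^{3/2}\le\Big(\sum_{i\in H}c_i\Big)\Big(\sum_{i\in H}\ell_i^2\Big)^{1/2}\le L\sum_{i\in H}c_i.$$
Now use $a^{3/2}+b^{3/2}\ge(a+b)^{3/2}/\sqrt2$. ∎

## 4. Upper bounds

### Proof of Theorem 2

Here the sampling is arbitrary. Put $q_i=1-p_i$, $\xi_i^k=\mathbf 1\{i\in S_k\}$, and
$$e_i^k=h_i^k-\nabla g_i(x^k),\qquad d_i^k=\nabla g_i(x^{k+1})-\nabla g_i(x^k),\qquad u_i^k=d_i^k/p_i-e_i^k.$$
These three vectors are determined by $S_0,\dots,S_{k-1}$. Let $\mathbb E_k$ denote expectation conditional on those sets. We have $e_i^0=0$ and
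$$e_i^{k+1}=\begin{cases}e_i^k-d_i^k,&i\notin S_k,\\ (q_i/p_i)\,d_i^k,&i\in S_k.\end{cases}\tag{3}$$
If $p_i=1$, then $e_i^k=0$ for all $k$. Let $I=\{i:p_i<1\}$.

*Step 1: the errors add in squares.* Both cases of (3) can be written as $e_i^{k+1}=q_ie_i^k+(\xi_i^k-p_i)u_i^k$. Hence
$$e_i^k=\sum_{s<k}q_i^{k-1-s}(\xi_i^s-p_i)u_i^s\qquad(i\in I).$$
The summands are martingale differences in $s$, and so are their sums over $i$. By (1), applied to each coordinate,
$$\mathbb E_s\Big\|\sum_i(\xi_i^s-p_i)b_i\Big\|^2\le\sum_ip_iv_i\|b_i\|^2$$
for any vectors $b_i$ determined by $S_0,\dots,S_{s-1}$. Put $A_i^k=\sum_{s<k}q_i^{2(k-1-s)}\mathbb E\|u_i^s\|^2$. Orthogonality of martingale differences gives $\mathbb E\|e_i^k\|^2=p_iq_iA_i^k$, and
$$\mathbb E\|h^k-\nabla f(x^k)\|^2=\mathbb E\Big\|\sum_{i\in I}e_i^k\Big\|^2\le\sum_{i\in I}p_iv_iA_i^k=\sum_{i\in I}\frac{v_i}{q_i}\mathbb E\|e_i^k\|^2.\tag{4}$$

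*Step 2: one component.* Use (3) and the inequality $2q|\langle e,d\rangle|\le\frac p2\|e\|^2+\frac{2q^2}p\|d\|^2$. Since $q_i+3q_i^2/p_i\le3q_i/p_i$,
$$\mathbb E_k\|e_i^{k+1}\|^2=q_i\|e_i^k-d_i^k\|^2+\frac{q_i^2}{p_i}\|d_i^k\|^2\le\Big(1-\frac{p_i}2\Big)\|e_i^k\|^2+\frac{3q_i}{p_i}\|d_i^k\|^2.$$
Summing over $k$ gives
$$\sum_{k<K}\mathbb E\|e_i^k\|^2\le\frac{6q_i}{p_i^2}\sum_{k<K}\mathbb E\|d_i^k\|^2.$$
Since $\|d_i^k\|\le\ell_i\eta\|h^k\|$, (4) yields
$$\sum_{k<K}\mathbb E\|h^k-\nabla f(x^k)\|^2\le6V\eta^2\sum_{k<K}\mathbb E\|h^k\|^2.\tag{5}$$

*Step 3: descent.* As in [1, 3], $L$-smoothness and the identity $2\langle a,b\rangle=\|a\|^2+\|b\|^2-\|a-b\|^2$ give
$$f(x^{k+1})\le f(x^k)-\frac\eta2\|\nabla f(x^k)\|^2-\frac\eta2(1-L\eta)\|h^k\|^2+\frac\eta2\|h^k-\nabla f(x^k)\|^2.$$
Our step size satisfies $6V\eta^2\le\sqrt{6V}\eta=1-L\eta$. Summing over $k$ and using (5), we obtain $\frac\eta2\sum_{k<K}\mathbb E\|\nabla f(x^k)\|^2\le\Delta$. This is the claimed bound. Component $i$ is queried once initially and twice whenever it is sampled. ∎

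### The upper bound in Theorem 1

Use independent sampling with the probabilities (2). By Lemma 4(b),
$$V\le\sum_{i:\,p_i<1}\frac{\ell_i^2}{p_i^2}=L^2\sum_{i:\,p_i<1}w_i\le L^2.$$
Since $2(1+\sqrt6)<7$, it suffices to take $K=\lceil7L\Delta/\varepsilon^2\rceil\le8L\Delta/\varepsilon^2$. By Lemma 4(a) and (c), the expected cost is at most
$$\sum_ic_i+\frac{2K\lambda}L\le\sum_ic_i+\frac{19\Lambda\Delta}{\varepsilon^2}.\qquad∎$$

## 5. The lower bound

By Markov's inequality, an algorithm that solves the problem satisfies
$$\mathbb P(\|\nabla f(\hat x)\|\le2\varepsilon)\ge3/4\quad\text{on every instance}.\tag{6}$$
We assume only (6). Put $\omega_i=\ell_i/\bar L$, so that $\sum_i\omega_i=1$ and $\omega_i\le\ell_i/L$. The letter $C$ denotes universal constants.

### 5.1 The additive term

Let $\zeta_1,\dots,\zeta_n$ be independent uniform signs, and let $\gamma_i^2=2L\Delta c_i/\sum_jc_j$. On $\mathbb R^n$, take
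$$g_i(x)=\tfrac12\omega_iL\|x\|^2-\zeta_i\gamma_ix_i.$$
This is an instance, with gap $\sum_i\gamma_i^2/(2L)=\Delta$.

Suppose the algorithm stops at cost at most $\frac12\sum_ic_i$. Then the sum of $\gamma_i^2$ over the unqueried indices is at least $L\Delta$. Flipping all unqueried signs leaves the run unchanged, and changes $\nabla f(\hat x)$ by a vector of norm at least $2\sqrt{L\Delta}>4\varepsilon$. So such a run fails with conditional probability at least $1/2$.

By (6), such runs have probability at most $1/2$. Hence on some instance
$$\mathbb E[\text{cost}]\ge\tfrac14\textstyle\sum_ic_i.\tag{7}$$

### 5.2 A chain with a clock and keys

The construction has a chain of $T$ stages and a scalar clock. Each component owns a sequence of *keys*, and a key of component $i$ is valid for about $1/p_i$ stages. Passing a stage requires a constant fraction, by weight, of the keys valid at that stage. A key is disclosed only by a query to its owner with the clock near its period of validity. Since the key is switched on slowly, its owner needs only a small smoothness constant.

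Chains with flat gates, random embeddings, and bounded radial maps with a radial penalty are established tools [11, 12]. The clock and the keys are the new ingredients.

**Parameters.** Take $p_i$ from (2) and put $\sigma_i=\sqrt{w_i}$. By (2) and Lemma 4(b),
$$\sum_i\sigma_i^2=1,\qquad0<p_i\le1,\qquad\sigma_ip_i\le\frac{\ell_i}L,\qquad\frac{\sigma_i^2}{p_i}=\frac{Lc_i}\lambda.\tag{8}$$
Fix an integer $T\ge1$. Let $j_i(s)=\lfloor p_is\rfloor$, and define the set of keys
$$\mathcal Y=\{(i,j_i(s)):i\in[n],\ s\in[T]\}.$$
For each key $(i,j)$, at most $\lceil1/p_i\rceil\le2/p_i$ stages $s$ satisfy $j_i(s)=j$.

The variable is $X=(t,z,y)\in\mathbb R\times\mathbb R^T\times\mathbb R^{\mathcal Y}$, and $t$ is the clock. We also use the constant $z_0=1$.

**Scalar functions.** Fix a nondecreasing $C^\infty$ function $\Psi$ with $\Psi=0$ on $(-\infty,\frac14]$ and $\Psi=1$ on $[\frac12,\infty)$. Define
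$$\Phi(r)=\int_0^r\big(1-\Psi(|\tau|-1)\big)\,d\tau,\qquad\chi(r)=1-\Psi(|r|-2),$$
$$\Gamma(r)=\int_r^{r+1}\Psi(\tau)\,d\tau,\qquad B(r)=\int_r^0\Psi(-\tau)\,d\tau.$$
All four are $C^\infty$, with bounded first and second derivatives. Moreover:

- $\Phi$ is odd and nondecreasing, $|\Phi|\le2$, $\Phi(r)=r$ for $|r|\le\frac54$, and $\Phi'(r)=0$ for $|r|\ge\frac32$.
- $0\le\chi\le1$, $\chi=1$ on $[-2,2]$, and $\chi(r)=0$ for $|r|\ge\frac52$.
- $0\le\Gamma\le1$, and $\Gamma'(r)=\Psi(r+1)-\Psi(r)$ vanishes for $|r|\ge\frac34$.
- $B\ge0$ is nonincreasing, $B=0$ on $[-\frac14,\infty)$, and $B'=-1$ on $(-\infty,-\frac12]$.

In particular,
$$\Phi'(r)-B'(r)\ge1\qquad\text{for all }r\le1.\tag{9}$$

**The objective.** Put
$$Z_s=\Psi(z_s/2),\qquad m_s(y)=\sum_i\sigma_i^2\,\Psi\big(y_{i,j_i(s)}/\sigma_i\big),$$
and define
$$\begin{aligned}
F_1&=\int_0^t(2\Psi(\tau)-1)\,d\tau-2\sum_{s=1}^T\Gamma(t-s)Z_s,\\
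F_2&=-\sum_{s=1}^T\chi(t-s)\,\Psi(m_s(y))\Big[\Psi(z_{s-1})\big(2+\Phi(z_s)\big)+\Psi(z_s)\big(2+\Phi(z_{s-1})\big)\Big],\\
F_3&=-\sum_{(i,j)\in\mathcal Y}\sigma_i^2\,\chi(p_it-j)\,\Phi(y_{ij}/\sigma_i),\\
F_4&=\sum_{s=1}^TB(z_s)+\sum_{(i,j)\in\mathcal Y}\sigma_i^2B(y_{ij}/\sigma_i).
\end{aligned}$$
The term $F_1$ pushes the clock toward the front of the chain, $F_2$ advances the chain, and $F_3$ pushes up the current keys. The term $F_4$ excludes stationary points with very negative coordinates. We will use the following property:

> **(M)** Every summand of $F_1,\dots,F_4$, with the bracket in $F_2$ expanded, is nonincreasing in each $z_s$ and each $y_{ij}$.

The proof of Lemma 5 shows that $|\partial_t(F_2+F_3)|\le\kappa-1$ for a universal constant $\kappa\geq1$. Set
$$F=\kappa F_1+F_2+F_3+F_4.$$

**The components.** Define
$$Q_i=-\frac{\sigma_i}{p_i}\sum_{j:\,(i,j)\in\mathcal Y}\chi(p_it-j)\,\Phi(p_iy_{ij}),\qquad G_i=Q_i+\omega_i\Big(F-\sum_{k=1}^nQ_k\Big).$$
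Then $\sum_iG_i=F$.

**Lemma 5 (smoothness and gap).** In operator norm, $\|\nabla^2F\|\le C$ and $\|\nabla^2G_i\|\le C\ell_i/L$ everywhere. Also $F(0)-\inf F\le CT$.

*Proof.* The Hessian of $F_4$ is diagonal with bounded entries. So is the $zz$ block of $\nabla^2F_1$. The $t$-row of $\nabla^2F_1$ has at most three nonzero entries, all bounded.

In $F_2$, the summands with $|t-s|\ge3$ vanish near the point considered, and at most six others remain. We have $\|\nabla m_s\|^2\le C\sum_i\sigma_i^2=C$, and $\nabla^2m_s$ is diagonal with bounded entries. So each remaining summand is built from a bounded number of factors with bounded values, gradients and Hessians. Hence $|F_2|$, $\|\nabla F_2\|$ and $\|\nabla^2F_2\|$ are at most $C$.

In $F_3$, for each $i$ only the at most six keys with $|p_it-j|<3$ matter. Since $p_i\le1$, each of
$$|F_3|,\qquad|\partial_tF_3|,\qquad|\partial_t^2F_3|,\qquad\|\nabla_y\partial_tF_3\|^2$$
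is at most $C\sum_i\sigma_i^2=C$. The $yy$ block of $\nabla^2F_3$ is diagonal with bounded entries. This proves that $\kappa$ exists and that $\|\nabla^2F\|\le C$.

The Hessian of $Q_i$ has at most seven nonzero rows and columns, and its entries are at most $C\sigma_ip_i\le C\ell_i/L$ in absolute value. Therefore
$$\|\nabla^2G_i\|\le C\ell_i/L+\omega_i(C+C\bar L/L)\le3C\ell_i/L.$$

Finally, $F_1(0)=F_4(0)=0$, $F_1\ge-\frac12-2T$, $F_4\ge0$, and $|F_2|+|F_3|\le C$. This gives the gap bound. ∎

**Lemma 6 (large gradient).** If $z_T\le\frac12$, then $\|\nabla F(X)\|\ge\frac12$.

*Proof.* We have $Z_0=1$, $Z_T=0$, and
$$\partial_tF_1=2\Psi(t)-1-2\sum_{s=1}^T\big(\Psi(t-s+1)-\Psi(t-s)\big)Z_s.$$
This equals $-1$ for $t\le0$ and $1$ for $t\ge T$. For $t\in[s-1,s]$ with $s\in[T]$, it equals
$$1-2\big[(1-\mu)Z_{s-1}+\mu Z_s\big],\qquad\text{where }\mu=\Psi(t-s+1).$$

If $|\partial_tF_1|=1$, then $|\partial_tF|\ge\kappa-(\kappa-1)=1$, and we are done.

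Otherwise $t\in[s-1,s]$ for some $s\in[T]$, and $Z_{s-1},Z_s$ are neither both $0$ nor both $1$. Write $\{s-1,s\}=\{a,b\}$ with $z_a\ge z_b$. Then $z_a>\frac12$ and $z_b<1$. In particular $b\ne0$, so $z_b$ is a variable.

*Case $m_s(y)\ge\frac12$.* Here $\chi(t-s)=\Psi(m_s(y))=\Psi(z_a)=1$. By (M) and (9),
$$-\partial_{z_b}F\ge\Phi'(z_b)-B'(z_b)\ge1.$$

*Case $m_s(y)<\frac12$.* The set $J=\{i:y_{i,j_i(s)}<\sigma_i/2\}$ satisfies $\sum_{i\in J}\sigma_i^2>\frac12$. Let $i\in J$ and $j=j_i(s)$. Then $|p_it-j|\le p_i|t-s|+1\le2$, so $\chi(p_it-j)=1$. By (M) and (9),
$$-\partial_{y_{ij}}F\ge\sigma_i\big(\Phi'(y_{ij}/\sigma_i)-B'(y_{ij}/\sigma_i)\big)\ge\sigma_i.$$
Hence $\|\nabla F\|^2\ge\sum_{i\in J}\sigma_i^2>\frac12$. ∎

### 5.3 What one query can disclose

Let $\mathcal K\subseteq\mathcal Y$ be a set of keys. Call stage $s$ *unlocked* if
$$\sum_{i:\,(i,j_i(s))\in\mathcal K}\sigma_i^2>\tfrac14.$$
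Let $r(\mathcal K)$ be the largest $r\in\{0,\dots,T\}$ such that stages $1,\dots,r$ are all unlocked.

The *known* coordinates are $t$, the $z_s$ with $s\le r(\mathcal K)$, and the $y_{ij}$ with $(i,j)\in\mathcal K$. This set grows with $\mathcal K$. Let $\Pi_{\mathcal K}$ set all other coordinates to zero. Define
$$\mathcal W_i(t)=\{(i,j)\in\mathcal Y:|p_it-j|<3\},\qquad\delta=\tfrac14\min_i\sigma_i.$$
Then $|\mathcal W_i(t)|\le6$ and $\delta\le\frac14$.

**Lemma 7 (locality).** Let $X=(t,z,y)$. Suppose that $\mathcal W_i(t)\subseteq\mathcal K$ and that every unknown coordinate of $X$ lies in $(-\delta,\delta)$. Then $G_i=G_i\circ\Pi_{\mathcal K}$ in a neighborhood of $X$.

*Proof.* Let $O$ be the open set of points whose clock $t'$ satisfies $|t'-t|<\frac12$ and whose unknown coordinates lie in $(-\delta,\delta)$. It contains $X$, and $\Pi_{\mathcal K}O\subseteq O$. It suffices to show that on $O$ the function $G_i$ does not depend on the unknown coordinates. Write $r=r(\mathcal K)$.

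The functions $F_1$, $F_4$ and $m_s$ do not depend on them, because $\Psi$ and $B$ vanish on $[-\frac14,\frac14]$.

Consider summand $s$ of $F_2$.

- If $s\le r$, it involves only $m_s$ and known coordinates.
- If $s=r+1$, the stage is not unlocked. So $m_s\le\frac14$ on $O$, and the summand is zero.
- If $s\ge r+2$, then $\Psi(z_{s-1})=\Psi(z_s)=0$ on $O$, and the summand is zero.

Next consider $F_3-\sum_kQ_k$. For an unknown key $(k,j)$ we have $|y_{kj}|<\sigma_k/4$ on $O$, so
$$\sigma_k^2\,\Phi(y_{kj}/\sigma_k)=\sigma_ky_{kj}=\frac{\sigma_k}{p_k}\Phi(p_ky_{kj}).$$
The two terms containing this key therefore cancel.

It remains to consider the separate term $Q_i$ in $G_i$. An unknown key $(i,j)$ has $|p_it-j|\ge3$. Hence $|p_it'-j|>\frac52$ on $O$, and its term in $Q_i$ is zero. ∎

### 5.4 Hiding the coordinates

Let $\mathcal A$ index the coordinates of $(z,y)$. Let $D$ be an integer, to be chosen later, and let $\pi:\mathcal A\to[D]$. For $x=(x_0,(x_{a,k}))\in\mathbb R\times\mathbb R^{\mathcal A\times[D]}$, put
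$$U_\pi x=\big(x_0,(x_{a,\pi(a)})_{a\in\mathcal A}\big).$$
For $R\ge1$, define $\rho(0)=0$ and
$$\rho(x)=R\,\Phi(\|x\|/R)\frac{x}{\|x\|},\qquad\beta(x)=\tfrac14\sqrt{1+\|x\|^2}.$$
Then $\|\rho(x)\|\le2R$ for all $x$, and $\rho(x)=x$ for $\|x\|\le\frac54R$. Set
$$\widehat G_i(x)=G_i(U_\pi\rho(x))+\omega_i\beta(x),\qquad\widehat F(x)=\sum_i\widehat G_i(x)=F(U_\pi\rho(x))+\beta(x).$$

**Lemma 8.** There are a universal constant $C_1$ and a radius $R$, independent of $D$ and $\pi$, such that the following hold.

(a) $\widehat F$ is $C_1$-smooth, $\widehat G_i$ is $(C_1\ell_i/L)$-smooth, and $\widehat F(0)-\inf\widehat F\le C_1T$.

(b) If the $z_T$-coordinate of $U_\pi\rho(x)$ is at most $\frac12$, then $\|\nabla\widehat F(x)\|\ge\frac18$.

*Proof.* (a) Put $\varphi(r)=\Phi(r)/r$ and $r=\|x\|/R$, so that $\rho(x)=\varphi(r)x$. The Jacobian of $\rho$ is symmetric with eigenvalues $\Phi'(r)$ and $\varphi(r)$, so its norm is at most $1$.

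Differentiating again, the second derivative of $\rho$ has norm at most $(3|\varphi'(r)|+r|\varphi''(r)|)/R$ as a bilinear map. This is at most $C/R$ in every dimension, since $\varphi=1$ near $0$ and $\varphi$ is a constant multiple of $1/r$ for $r\ge\frac32$.

So for each $G\in\{F,G_1,\dots,G_n\}$,
$$\|\nabla^2(G\circ U_\pi\circ\rho)\|\le\sup\|\nabla^2G\|+\frac CR\sup\|\nabla G\|.$$
Each such $G$ is a finite sum of functions with bounded gradients, and does not depend on $D$ or $\pi$. Choose $R$ so large that the last term is at most $\min\{1,\min_i\ell_i/L\}$ for all of them. Part (a) now follows from Lemma 5, together with $\|\nabla^2\beta\|\le\frac14$, $\omega_i\le\ell_i/L$ and $\beta\ge\beta(0)$.

(b) If $\|x\|\le R$, then $\rho$ is the identity near $x$. The map $U_\pi^\top$ is an isometry and $\|\nabla\beta\|\le\frac14$. So Lemma 6 gives $\|\nabla\widehat F(x)\|\ge\frac14$.

For $\|x\|>R$, we first show that there is a finite $M$ with
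$$\langle X,\nabla F(X)\rangle\ge-M\qquad\text{for all }X.$$
All partial derivatives of $F$ are bounded. It therefore suffices to check that, for each coordinate $u$, we have $u\,\partial_uF\ge0$ once $|u|$ exceeds a threshold independent of the other coordinates. For large $|t|$, $\partial_tF=\kappa\operatorname{sign}(t)$. For a coordinate $u$ of $(z,y)$, $\partial_uF=0$ when $u\ge2$, and $\partial_uF\le0$ when $u\le0$ by (M). So $M$ exists, and it is independent of $R$, $D$ and $\pi$.

Enlarge $R$ so that $R\ge20M$. Let $X=U_\pi\rho(x)$ and $r=\|x\|/R>1$. Since $0\le\Phi'(r)\le1\le\Phi(r)$, the derivative of $\widehat F$ in the direction $x/\|x\|$ is
$$\frac{\Phi'(r)}{R\,\Phi(r)}\langle X,\nabla F(X)\rangle+\frac{\|x\|}{4\sqrt{1+\|x\|^2}}\ \ge\ -\frac1{20}+\frac1{4\sqrt2}\ >\ \frac18.\qquad∎$$

**Lemma 9.** Let $b_*=\lambda T/(48L)$. For $D$ sufficiently large and $\pi$ uniformly random, the following holds for every algorithm that queries $\widehat G_1,\dots,\widehat G_n$. The probability that it stops at cost at most $b_*$ with $\|\nabla\widehat F(\hat x)\|<\frac18$ is at most $\frac14$.

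*Proof.* Fix the seed. Modify the algorithm so that it stops and outputs $0$ just before its cost would exceed $b_*$. This cannot decrease the probability in question. The algorithm now makes at most $N=\lfloor b_*/\min_ic_i\rfloor$ queries. Take $D\ge16(N+1)R^2/\delta^2$.

*A simulated run.* Start with $\mathcal K=\emptyset$. On a query $(i,x)$, do the following.

1. Add $\mathcal W_i(t)$ to $\mathcal K$, where $t=\rho(x)_0$. Computing $t$ does not involve $\pi$.
2. Expose $\pi(a)$ for every coordinate $a$ that has become known.
3. Reply with the value and gradient at $x$ of $G_i\circ\Pi_{\mathcal K}\circ U_\pi\circ\rho+\omega_i\beta$.

The reply depends only on exposed values of $\pi$. So, conditionally on everything exposed so far, the next query or output is determined, and the unexposed values of $\pi$ are independent and uniform.

*Guessing is unlikely.* Call a query point or output $x$ *lucky* if $|\rho(x)_{a,\pi(a)}|\ge\delta$ for some coordinate $a$ that is unknown when $x$ is chosen. The vector $\rho(x)$ has at most $4R^2/\delta^2$ entries of absolute value at least $\delta$. Hence each point is lucky with conditional probability at most $4R^2/(\delta^2D)$. By a union bound over at most $N+1$ points, the simulated run has no lucky point with probability at least $\frac34$.

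On that event, Lemma 7 shows that each simulated reply equals the true reply. By induction on the queries, the true run coincides with the simulated run.

*The last coordinate stays unknown.* Each query to component $i$ adds at most six keys, all owned by $i$. So at the end of the simulated run, $\sum_{(i,j)\in\mathcal K}c_i\le6b_*$. Each key of component $i$ serves at most $2/p_i$ stages. By (8),
$$\sum_{s=1}^T\ \sum_{i:\,(i,j_i(s))\in\mathcal K}\sigma_i^2\ \le\sum_{(i,j)\in\mathcal K}\frac{2\sigma_i^2}{p_i}\ =\ \frac{2L}\lambda\sum_{(i,j)\in\mathcal K}c_i\ \le\ \frac{12Lb_*}\lambda\ =\ \frac T4.$$
Thus some stage is not unlocked, and $z_T$ is unknown at the end.

If no point is lucky, the $z_T$-coordinate of $U_\pi\rho(\hat x)$ is therefore less than $\delta$. Lemma 8(b) then gives $\|\nabla\widehat F(\hat x)\|\ge\frac18$. ∎

### 5.5 Completing the proof of Theorem 1

Set
$$\tau=\frac{20C_1\varepsilon}L,\qquad T=\Big\lfloor\frac{\Delta}{L\tau^2}\Big\rfloor=\Big\lfloor\frac{L\Delta}{400C_1^2\varepsilon^2}\Big\rfloor.$$

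Suppose first that $T=0$. The choice $H=[n]$ shows that $\Lambda\le L\sum_ic_i$. So $\Lambda\Delta/\varepsilon^2\le400C_1^2\sum_ic_i$, and (7) proves the lower bound.

Suppose now that $T\ge1$. Take
$$g_i(x)=\frac{L\tau^2}{C_1}\,\widehat G_i(x/\tau),\qquad f_i=ng_i.$$
By Lemma 8(a), $f_i$ is $L_i$-smooth, $f$ is $L$-smooth, and the gap is at most $L\tau^2T\le\Delta$. So this is an instance for every $\pi$. A query to $f_i$ is equivalent to a query to $\widehat G_i$.

We have $\nabla f(x)=20\varepsilon\,\nabla\widehat F(x/\tau)$. Hence $\|\nabla f(\hat x)\|\le2\varepsilon$ implies $\|\nabla\widehat F(\hat x/\tau)\|<\frac18$. By (6) and Lemma 9, the cost exceeds $b_*$ with probability at least $\frac12$ over $\pi$ and the seed. So for some $\pi$,
$$\mathbb E[\text{cost}]\ge\frac{\lambda T}{96L}\ge\frac{1}{76800\,C_1^2}\cdot\frac{\Lambda\Delta}{\varepsilon^2}.$$
Here we used $\lambda\ge\Lambda$, and $\lfloor u\rfloor\ge u/2$ for $u\ge1$.

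The worst-case expected cost is at least the average of this bound and (7). This proves the lower bound. The last statement of Theorem 1 is Lemma 4(d). ∎

## 6. Proof of Corollary 3

Suppose that $E\le\varepsilon^2/\Delta$. Use independent sampling with $p_i=\min\{1,N_i\varepsilon^2/(\bar L\Delta)\}$. Then $V\le(\bar L\Delta E/\varepsilon^2)^2\le\bar L^2$. By Theorem 2, $K\le8\bar L\Delta/\varepsilon^2$ iterations suffice. Component $i$ is queried at most $1+2Kp_i\le1+16N_i\le17N_i$ times in expectation.

Conversely, suppose that an algorithm solves the problem within the budgets $N_i$. Assign the costs $c_i=\ell_i^2/N_i^3$. The expected cost of the algorithm is at most $\sum_ic_iN_i=E^2$, while $\Lambda_0=E^3$. Theorem 1 gives
$$E^2\ge\frac{E^3\Delta}{\sqrt2\,C_0\,\varepsilon^2},$$
which is the claim. ∎
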